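\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{situation}[definition]{Situation}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Bl}{Bl}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
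\newcommand{\cN}{\mathcal{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fd}{\mathfrak{d}}

\title{Geometric invariant theory for all unstable strata at once}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a connected reductive group, or more generally a connected group with graded unipotent radical, act linearly on a projective variety. We construct an equivariant birational modification on which \emph{every} Hesselink--Kempf--Kirwan--Ness stratum satisfies the unipotent and the reductive forms of ``semistability coincides with stability''. The whole modified variety is then a finite disjoint union of invariant locally closed subsets with \emph{projective} geometric quotients. Nothing is assumed about the stabilisers or the number of grading weights.
\end{abstract}

\maketitle
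\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field $\Bbbk$ is algebraically closed and has characteristic zero. A connected linear algebraic group $G=R_u(G)\rtimes R$ with Levi factor $R$ is \emph{graded} if some central cocharacter of $R$ has only positive weights on $\mathrm{Lie}\,R_u(G)$. Examples are reductive groups, their parabolic subgroups, and graded unipotent groups $U\rtimes\Gm$. We will show that, after a birational modification, all orbits of such a group on a projective variety are parametrised by finitely many projective quotients.

\begin{situation}\label{sit}
Let $G=R_u(G)\rtimes R$ be graded and let $T\subseteq R$ be a maximal torus. Let $\ft$ be the space of rational cocharacters of $T$, identified with its dual by a rational Weyl-invariant inner product. Let $X$ be a projective $G$-variety with an ample linearisation $\cL$. Assume that $\cL$ is \emph{positive}: the weight of $\cL^{-1}$ at any $T$-fixed point pairs positively with every weight of $\mathrm{Lie}\,R_u(G)$.
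\end{situation}

\begin{remark}
Positivity is an empty condition for reductive $G$. In general it holds after twisting $\cL$ by a large multiple of the character dual to the grading cocharacter, with the appropriate sign.
\end{remark}

\subsection{Quotients of instability strata}\label{sub:hkkn}

An element $\lambda\in\ft$ defines a limit $p_\lambda(x):=\lim_{t\to0}\lambda(t)x$ and a fixed locus $X^\lambda$. It also defines the group $P_\lambda=U_\lambda\rtimes L_\lambda$ of those $g\in G$ for which $\lim_{t\to0}\lambda(t)g\lambda(t)^{-1}$ exists. Put $U_\lambda^-:=U_{-\lambda}$. Multiplication $U_\lambda^-\times P_\lambda\to G$ is an open immersion.

For $x\in X$ let $\Delta(x)$ be the convex hull of the weights of $\cL^{-1}$ at the $T$-fixed points of $\overline{Tx}$. Let $\beta(x)$ be the point of $\Delta(x)$ nearest to the origin. Put
\[
Y_\beta:=\{x:\beta(x)=\beta,\ \|\beta(rx)\|\le\|\beta\|\text{ for all }r\in R\},
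\]
and $Z_\beta:=Y_\beta\cap X^\beta$, $S_\beta:=R\,Y_\beta$. The first two sets are usually written $Y_\beta^{\mathrm{ss}}$ and $Z_\beta^{\mathrm{ss}}$. We call $\beta$ an \emph{index} if $Y_\beta\neq\emptyset$. The $S_\beta$ are the Hesselink--Kempf--Kirwan--Ness (HKKN) strata, and they have the following properties.
\begin{itemize}
\item[(H1)] There are finitely many indices. The $S_\beta$, for $\beta$ in a Weyl chamber, are locally closed and partition $X$. The boundary of $S_\beta$ lies in the strata $S_\gamma$ with $\|\gamma\|>\|\beta\|$.
\item[(H2)] $Y_\beta$ is $P_\beta$-invariant and $S_\beta\cong G\times^{P_\beta}Y_\beta$.
\item[(H3)] $Y_\beta=\{x:p_\beta(x)\in Z_\beta\}$, and $p_\beta:Y_\beta\to Z_\beta$ is a $U_\beta$-invariant affine cone. The group $L_\beta$ is reductive, and $Z_\beta$ has a projective good quotient by $L_\beta$.
\end{itemize}
For $G=R$ see \cite[\S\S12--13]{Kir84}. The general case follows, because positivity gives $R_u(G)\subseteq U_\beta$ for every index.

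Geometric quotients inside $S_\beta$ are available under two stabiliser conditions, which express that ``semistability coincides with stability''.
\begin{itemize}
\item[(U)] $\dim\Stab_{U_\beta}$ is locally constant on $Y_\beta$.
\item[(R)] $\dim\Stab_{L_\beta}$ is locally constant on $Z_\beta$.
\end{itemize}
Both often fail. The problem is to achieve them by modifying $X$.

\subsection{State of the subject}

For the semistable stratum, when stable points exist, (R) is achieved by Kirwan's partial desingularisation \cite{Kir85}. Edidin and Rydh extended it to stacks \cite{ER21}.

For $U\rtimes\Gm$, B\'erczi, Doran, Hawes and Kirwan constructed quotients of the open Bia\l ynicki-Birula cell under conditions of type (U) \cite{BDHK18}, and gave blow-up procedures aimed at these conditions \cite{BDHK16}; see also \cite{Qia22}. The difficult case arises when the minimal stabiliser dimension is not attained on the fixed locus. Qiao settled it for groups with a single grading weight \cite{Qia24}, and that paper is our starting point. The quotient theorems of \cite{HJ21,Mod25,HHJ26,CM26} cover more general groups, bases and stacks, with stabiliser conditions as hypotheses.

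These procedures improve one stratum and discard the other strata of the blow-up. To cover all of $X$, B\'erczi, Hoskins and Kirwan constructed a stratification with quasi-projective geometric quotients \cite{BHK17}. They note that the quotients are projective when suitable stabiliser conditions happen to hold.

\subsection{Main result and plan}

We achieve the conditions on all strata simultaneously, including the new strata which the modification creates.

\begin{theorem*}[Theorems \ref{thm:main} and \ref{thm:quot}]
In Situation \ref{sit} there are a $G$-modification $\pi:X'\to X$, with $X'$ normal, and a positive ample linearisation on $X'$ with the following properties.
\begin{itemize}
\item[(a)] Each HKKN stratum of $X'$ maps into a stratum of $X$.
\item[(b)] Every HKKN stratum of $X'$ satisfies \textup{(U)} and \textup{(R)}.
\item[(c)] Every HKKN stratum of $X'$ is a finite disjoint union of $G$-invariant locally closed subsets, each of which has a projective geometric $G$-quotient.
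\end{itemize}
\end{theorem*}

For $G=U\rtimes\Gm$, part (b) says that $\dim\Stab_U$ is constant on every Bia\l ynicki-Birula cell of $X'$. On the open cell this is the conclusion of \cite{Qia24}, now for any $U$ and any weights. We do not analyse the particular sequence of blow-ups used there. Our modification depends on choices, it may change the stable locus, and $X'$ may be singular.

The main difficulty is to obtain (U) on all strata together. A blow-up which improves one stratum creates new strata, and it shrinks stabilisers over strata already treated. This is a real obstruction: by Appendix \ref{app}, if one asks for (U) along all cocharacters and not only along the indices, there may be no such modification.

We use three modifications. Modification I (Section \ref{sec:I}) is applied once. It gives (R), and it ensures that later perturbations do not change the groups $U_\beta$. Modification II (Section \ref{sec:II}) enlarges the locus $\{\dim Ux\ge j\}$ to an open set which is closed under limits, with no control on the complement. Modification III (Section \ref{sec:III}) replaces that complement by a boundary on which no unipotent stabiliser has shrunk. This last step makes the process finite. Section \ref{sec:prelim} contains preliminaries, and Section \ref{sec:main} deduces the theorem from the properties of the three modifications.

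\subsection{A small example}

\begin{example}
Let $X\to\PP^1$ be the $\PP^2$-bundle which completes the total space of $\cO(1)^{\oplus2}$, and let $s$ be a section of $\cO(1)$ vanishing at $0$. Let $\Ga^2\rtimes\Gm$ act on the fibres by $v\mapsto tv+su$. The two-dimensional orbits are parametrised by $\PP^1\setminus\{0\}$. So no non-empty invariant open set has a projective geometric quotient, and (c) fails for $X$ itself.

Blow up the origin of the fibre over $0$. There are now three cells. The open cell is $\PP^1\times\mathbb A^2$, with quotient $\PP^1$. The second is the strict transform of the affine fibre over $0$, on which $\Ga^2$ acts trivially. It consists of a fixed line and its complement, both with quotient $\PP^1$. The third is the divisor at infinity, which is fixed pointwise.
\end{example}

\subsection*{Convention}

Varieties are integral, points are closed, and locally closed subsets are reduced. A \emph{projective $G$-variety} is assumed to admit an ample linearisation. A \emph{$G$-modification} is an equivariant birational morphism of projective $G$-varieties. Sums of linearised line bundles are written additively and may have rational coefficients. An \emph{invariant divisor} $D$ is a linearised line bundle $\cO(D)$ with a non-zero invariant rational section. An \emph{affine cone} over $Z$ is the relative spectrum of a finitely generated $\mathbb N$-graded algebra with degree zero part $\cO_Z$. We write $\cN_x:=T_xX/\fg x$, where $T_xX$ is the Zariski tangent space.

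\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant flattening}

Let $\Gamma\to X$ be of finite type and let $X'\to X$ be a birational morphism of varieties. The \emph{strict transform} of $\Gamma$ is the schematic closure of the generic fibre in $\Gamma\times_XX'$. If it is flat over $X'$, then its pullback along any further birational morphism is the strict transform there. By \cite[I.5.2.2]{RG71} it is flat over the blow-up of some non-zero ideal.

\begin{lemma}\label{lem:flat}
Let a connected linear algebraic group $H$ act on a variety $X$.
\begin{itemize}
\item[(i)] Let $\cI\ne0$ be an ideal, $\cJ:=\sum_{h\in H}h\cI$ and $X':=\Bl_{\cJ}X$. Let $X^\circ\subseteq X'$ be the open set where $\cI\cO_{X'}=\cJ\cO_{X'}$. Then $HX^\circ=X'$, and $X^\circ\to X$ factors through $\Bl_{\cI}X$.
\item[(ii)] If $\Gamma\to X$ is equivariant and of finite type, then its strict transform is flat over the blow-up of some non-zero invariant ideal.
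\end{itemize}
\end{lemma}

\begin{proof}
At each point of $X'$ the invertible ideal $\cJ\cO_{X'}$ is generated by one of the $h\cI$. This gives (i). For (ii), choose $\cI$ whose blow-up flattens $\Gamma$. The strict transform over $X'$ is flat over $X^\circ$, hence over all translates of $X^\circ$.
\end{proof}

\subsection{Perturbing the linearisation}

\begin{lemma}\label{lem:pert}
In Situation \ref{sit}, for every $\eta>0$ there is $\varepsilon>0$ with the following property. Let $\pi:X'\to X$ be a $G$-modification and let $\cL'=\pi^*\cL+\mathcal M$ be ample, where the weights of $\mathcal M$ at $T$-fixed points have norm less than $\varepsilon$. Then $\cL'$ is positive, and for each index $\beta'$ of $X'$ there is an index $\beta$ of $X$ with
\[
\|\beta'-\beta\|<\eta,\qquad \pi(Y'_{\beta'})\subseteq Y_\beta .
\]
\end{lemma}

\begin{proof}
Let $x=\pi(x')$. By Borel's fixed point theorem, the $T$-fixed points of $\overline{Tx'}$ map onto those of $\overline{Tx}$. So $\Delta(x')$ and $\Delta(x)$ are at Hausdorff distance less than $\varepsilon$. Only finitely many polytopes $\Delta(x)$ occur, and the nearest point depends continuously on the polytope. For small $\varepsilon$ we therefore have $\|\beta(x')-\beta(x)\|<\eta$ for all $x'$.

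We may assume that distinct values of $\beta(x)$, and distinct values of $\|\beta(x)\|$, differ by more than $2\eta$. Then $\beta(x')$ determines $\beta(x)$, and $\|\beta(rx)\|>\|\beta(x)\|$ forces $\|\beta(rx')\|>\|\beta(x')\|$. This gives the inclusion. Positivity is an open condition on the weights.
\end{proof}

\subsection{Faces and saturated open sets}

Fix an equivariant embedding $X\subseteq\PP(V)$, not necessarily related to $\cL$. Let $\Phi$ consist of the weights of $T$ on $\fg$ and the differences of its weights on $V$. A \emph{face} $\sigma\subseteq\ft$ is a maximal subset on which each $\varphi\in\Phi$ has constant sign $+$, $-$ or $0$. Its span $\mathfrak a$ is the common kernel of those $\varphi$ which vanish on $\sigma$. Let $A\subseteq T$ be the corresponding subtorus.

All $\lambda\in\sigma$ define the same groups $P=U\rtimes L$ and $U^-$, the same fixed locus $X^\lambda$, and the same map $p_\lambda$ on $X$. The torus $A$ is central in $L$ and acts trivially on $X^\lambda$. On a modification of $X$, however, $p_\lambda$ does depend on $\lambda\in\sigma$.

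\begin{definition}
Let $Y$ be an invariant locally closed subset of a projective $UA$-variety, with $p_\lambda(Y)\subseteq Y$ for all $\lambda\in\sigma$. An invariant open subset $O\subseteq Y$ is \emph{$\sigma$-saturated} in $Y$ if, for every $\lambda\in\sigma$,
\begin{itemize}
\item[(S1)] $p_\lambda(O)\subseteq O$;
\item[(S2)] $O^\lambda$ is closed in $Y^\lambda$.
\end{itemize}
\end{definition}

Finite intersections of saturated sets are saturated, and so are their preimages under equivariant morphisms. Consider the open sets
\[
W_j(Y):=\{x\in Y:\dim Ux\ge j\}.
\]
If all of them are $\sigma$-saturated, then for every $\lambda\in\sigma$
\begin{equation}\label{eq:const}
\begin{gathered}
\dim\Stab_U(x)=\dim\Stab_U(p_\lambda(x))\quad\text{for all }x\in Y,\\
\dim\Stab_U\text{ is locally constant on }Y^\lambda .
\end{gathered}
\end{equation}

An \emph{arc} is a $\Bbbk[[t]]$-point. On a projective variety we identify arcs with $\Bbbk((t))$-points.

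\begin{lemma}\label{lem:arc}
Let $\Gm$ act linearly on a projective variety through $\lambda$, and let $O$ be an invariant open set with $p_\lambda(O)\subseteq O$. If $y(t)$ is an arc with $y(0)\in O$, then $\lim_{t\to0}\lambda(t^n)y(t)\in O$ for all $n\ge0$.
\end{lemma}

\begin{proof}
Write $y=[\sum_wv_w(t)]$ in terms of weight components. For real $\tau$, let $y_\tau$ be the class of the sum of the leading coefficients of those $v_w$ which minimise $\mathrm{ord}(v_w)+w\tau$. For rational $\tau$ this is $\lim_{t\to0}\lambda(t^\tau)y(t)$. For any $\tau$ and small $\delta>0$ we have $y_{\tau\pm\delta}=p_{\pm\lambda}(y_\tau)$. Thus $y_\tau\in O$ implies $y_{\tau+\delta}\in O$ by hypothesis. Also $y_{\tau-\delta}\in O$ implies $y_\tau\in O$, since $O$ is open and invariant. Hence $y_\tau\in O$ for all $\tau\ge0$.
\end{proof}

\subsection{Standard form and generic linearisations}

The next notion adapts the standard form of Reichstein and Youssin \cite{RY00} to actions which need not be generically free.

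\begin{definition}\label{def:sf}
A projective $G$-variety $X$ with invariant divisors $D_1,\dots,D_m$ is in \emph{standard form} if the following holds. Whenever a subtorus $H\subseteq T$ fixes a point $x$ and acts trivially on every fibre $\cO(D_i)|_x$, it acts trivially on $\cN_x$.
\end{definition}

For $z\in X$ let $\ft_z\subseteq\ft$ be the space of rational cocharacters fixing $z$. For a linearised line bundle $\mathcal M$, let $w_z(\mathcal M)\in\ft_z$ be dual to the weight of $\ft_z$ on $\mathcal M^{-1}|_z$. Let $\fd_z\subseteq\ft_z$ be the span of the $w_z(D_i)$. Every point of $\Delta(z)$ projects orthogonally to $w_z(\cL)$, so
\begin{equation}\label{eq:beta}
\beta=w_z(\cL)\qquad\text{for }z\in Z_\beta .
\end{equation}

\begin{definition}
The linearisation $\cL$ is \emph{generic} if, for all $z\in X$, every $\varphi\in\Phi$ which vanishes at $w_z(\cL)$ vanishes on $\fd_z$.
\end{definition}

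The data $\ft_z$, $w_z(\cL)$, $w_z(D_i)$ take finitely many values. Hence, as in variation of GIT \cite{DH98}, the linearisation $\cL+\sum t_iD_i$ is generic for all rational $(t_i)$ outside finitely many affine hyperplanes.

\section{Main theorems}\label{sec:main}

We use here the propositions of Sections \ref{sec:I}--\ref{sec:III}, whose proofs do not depend on this section.

\subsection{The stabiliser conditions on all strata}

\begin{theorem}\label{thm:main}
In Situation \ref{sit} there are a normal $G$-modification $X'\to X$ in standard form and a generic positive ample linearisation $\cL'$ on $X'$, such that every stratum of $X'$ maps into a stratum of $X$ and satisfies \textup{(U)} and \textup{(R)}.
\end{theorem}

\begin{proof}
\emph{Step 1: the base.} Proposition \ref{prop:sf} gives a smooth modification $X_0\to X$ in standard form. Add to the pullback of $\cL$ a small ample class and a smaller general combination of the $D_i$. This gives a generic ample linearisation $\cL_0$. By Lemma \ref{lem:pert} it is positive, and its strata map into strata of $X$.

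Let $\beta_1,\dots,\beta_n$ be the indices of $X_0$ in a Weyl chamber, ordered by non-decreasing norm. Let $\sigma_i$ be the face of $\beta_i$, with groups $U_i\subseteq P_i$. These data stay fixed. For a modification $X'\to X_0$, write $S_i(X')$ and $Y_i(X')$ for the preimages of $S_{\beta_i}$ and $Y_{\beta_i}$. Then $S_i(X')\cong G\times^{P_i}Y_i(X')$, and $Y_i(X')$ is stable under $p_\lambda$ for all $\lambda\in\sigma_i$. For $0\le j\le\dim U_i$ consider the condition
\[
C(i,j):\qquad W_j(Y_i(X'))\text{ is $\sigma_i$-saturated in }Y_i(X'),
\]
where $W_j$ refers to $U_i$. The condition $C(i,0)$ always holds.

\emph{Step 2: the induction.} We achieve the conditions one at a time, with $i$ decreasing and, for fixed $i$, with $j$ increasing. Suppose that $X'$ satisfies $C(i',j')$ whenever $i'>i$, and whenever $i'=i$ and $j'<j$. We construct a modification $\widehat X\to X'$ satisfying these conditions and $C(i,j)$. We may assume $W_j(Y_i(X'))\ne\emptyset$.

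Proposition \ref{prop:sat}, for $\sigma_i$ and $j$, gives $\rho:\widetilde X\to X'$ and an open set $O\subseteq\widetilde X$. Put
\[
O_*:=O\cap\rho^{-1}W_{j-1}(Y_i(X')),\qquad
\Omega:=S_1(\widetilde X)\cup\dots\cup S_{i-1}(\widetilde X)\cup G\,O_* .
\]
By $C(i,j-1)$, the $P_i$-invariant set $O_*$ is saturated in $Y_i(\widetilde X)$. Moreover
\begin{equation}\label{eq:sandwich}
\rho^{-1}W_j(Y_i(X'))\subseteq O_*\subseteq W_j(Y_i(\widetilde X)).
\end{equation}
By (H1) and (H2), $\Omega$ is open and $\Omega\cap Y_i(\widetilde X)=O_*$. Proposition \ref{prop:compl} gives a modification $\widehat X\to X'$ which contains $\Omega$ as an open set and has the following property. If $y\in Y_l(\widehat X)\setminus\Omega$ lies over $x\in X'$, then
\begin{equation}\label{eq:same}
\Stab_{U_l}(y)=\Stab_{U_l}(x).
\end{equation}

Let $i'>i$. Then $Y_{i'}(\widehat X)$ misses $\Omega$. By \eqref{eq:same}, each $W_{j'}(Y_{i'}(\widehat X))$ is the preimage of $W_{j'}(Y_{i'}(X'))$. So $C(i',j')$ persists.

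Let $j'<j$. Points of $O_*$ lie over $W_{j-1}(Y_i(X'))$, and the other points of $Y_i(\widehat X)$ satisfy \eqref{eq:same}. Hence $W_{j'}(Y_i(\widehat X))$ is the preimage of $W_{j'}(Y_i(X'))$, and $C(i,j')$ persists.

Finally, $\Omega$ is proper over the open set $X'\setminus\rho(\widetilde X\setminus\Omega)$, so it coincides with $\widehat X$ there. By \eqref{eq:sandwich} this open set contains $W_j(Y_i(X'))$. So by \eqref{eq:same} every point of $Y_i(\widehat X)\setminus\Omega$ has a $U_i$-orbit of dimension less than $j$. Therefore $W_j(Y_i(\widehat X))=O_*$. Condition (S1) for $O_*$ is intrinsic. For (S2), note that $O_*^\lambda$ is closed in $Y_i(\widetilde X)$. It is thus proper over $Y_i(X')$, and so closed in $Y_i(\widehat X)$. This proves $C(i,j)$.

After at most $\sum_i\dim U_i$ steps we obtain $\pi:X'\to X_0$ satisfying every $C(i,j)$. Normalisation preserves orbit dimensions, so we may take $X'$ normal.

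\emph{Step 3: the linearisation.} Since $X_0$ is smooth, $\pi$ is an isomorphism over an invariant open set whose complement has codimension at least two. The restriction to this set of an ample linearised bundle $\mathcal A$ on $X'$ extends to a linearised bundle $\mathcal A_0$ on $X_0$. So $\mathcal A-\pi^*\mathcal A_0$ is a $\pi$-ample invariant divisor $E$.

By Lemma \ref{lem:pull}, $X'$ is in standard form for the divisors $\pi^*D_i$. Put
\[
\cL':=\pi^*\cL_0+\varepsilon E+\textstyle\sum_it_i\pi^*D_i,
\]
with $\varepsilon>0$ small and the $t_i$ general and much smaller. This is ample, positive and generic. Proposition \ref{prop:R} gives (R).

Let $\beta'$ be an index of $\cL'$. By Proposition \ref{prop:rigid}, after applying an element of the Weyl group we have $\beta'\in\sigma_i$ and $Y'_{\beta'}\subseteq Y_i(X')$ for some $i$. In particular $U_{\beta'}=U_i$, and $S'_{\beta'}$ maps into a stratum of $X$. Now \eqref{eq:const} with $\lambda=\beta'$ gives (U).
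\end{proof}

\subsection{Projective quotients}

The first lemma is known in several forms \cite{GP93,BDHK16,Qia24,Mod25}. We include a proof because we need local triviality.

\begin{lemma}\label{lem:U}
Let a graded unipotent group $U\rtimes\Gm$ act on a reduced affine cone $Y\to Z$ over $Z$, with $\Gm$ giving the grading. Assume that all $U$-orbits have dimension $j$. Then there is a geometric quotient $Y\to Y/U$. It is a locally trivial $\mathbb A^j$-fibration, and $Y/U$ is an affine cone over $Z$.
\end{lemma}

\begin{proof}
We work over an affine neighbourhood of $z\in Z$. Let $\mathfrak v\subseteq\fu$ be a graded complement to the stabiliser of $z$. Choose homogeneous functions $f_1,\dots,f_j$ of positive degree whose differentials give a basis of $(\mathfrak vz)^*$, and let $\Sigma$ be their zero scheme. Consider the morphism of cones
\[
\mathfrak v\times\Sigma\to Y,\qquad (v,s)\mapsto\exp(v)s .
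\]
Its source is cut out in $\mathfrak v\times Y$ by the $j$ equations $f_i(\exp(-v)y)=0$. So it is \'etale at $(0,z)$, and after shrinking $Z$ it is \'etale along the zero section. It then identifies the completions along $Z$, hence every graded piece, and is an isomorphism.

The orbit $Us$ is irreducible of dimension $j$ and contains the closed set $\exp(\mathfrak v)s$, so the two are equal. The projection to $\Sigma$ is therefore a geometric quotient. These local quotients glue.
\end{proof}

\begin{lemma}\label{lem:torus}
Let $C\to M$ be a reduced affine cone, equivariant for a torus $A$ and graded by a cocharacter $\mu$ of $A$. Let $M$ be projective with an ample linearisation. Then $C$ is a finite disjoint union of invariant locally closed subsets with projective geometric $A$-quotients.
\end{lemma}

\begin{proof}
We use induction on $\dim A$. If $\mu$ is trivial then $C=M$, which settles the case $A=1$. If $\mu$ is trivial and $A\ne1$, choose a non-trivial cocharacter and sort the points of $M$ by the lowest weight in their coordinates. This cuts $M$ into invariant affine cones over projective bases. So we may assume that $\mu$ is non-trivial.

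The zero section and its complement have projective geometric quotients by $\mu(\Gm)$, namely $M$ and $\Proj_M\cO_C$. On each connected component, a twist of an ample linearisation descends to $A/\mu(\Gm)$. Apply the induction hypothesis and take preimages.
\end{proof}

\begin{theorem}\label{thm:quot}
Let $(X',\cL')$ be as in Theorem \ref{thm:main}. Every stratum of $X'$ is a finite disjoint union of $G$-invariant locally closed subsets with projective geometric $G$-quotients.
\end{theorem}

\begin{proof}
Fix an index $\beta$ with groups $P=U\rtimes L$, a connected component $Z$ of $Z'_\beta$, and its preimage $Y\subseteq Y'_\beta$. By (U) and Lemma \ref{lem:U} we have an $L$-equivariant affine cone $C:=Y/U\to Z$. Let $K\subseteq L$ be as in Proposition \ref{prop:R}.

For $z\in Z$, the tangent space of the fibre $C_z$ at its vertex lies in the part of $T_zY/\fu z$ of positive $\beta$-weight. This part embeds in $\cN_z$, because the positive part of $\fg z$ is $\fu z$. So the reductive group $\Stab_K(z)^\circ$ acts trivially on that tangent space, and hence on the cone $C_z$. It follows that all $K$-orbits in $C$ have the same dimension.

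Since $C$ is affine over $Z$, it has a good quotient by $K$, and this quotient is therefore geometric. It is an affine cone, graded by $\beta$, over the projective scheme $Z/\!\!/K=Z/\!\!/L$. Apply Lemma \ref{lem:torus} to $C/K$ and the torus $L/K$, and let $Y_\alpha\subseteq Y$ be the preimages of the pieces.

Locally trivial quotients, and geometric quotients by reductive groups in characteristic zero, restrict to invariant locally closed subsets. So each $Y_\alpha$ has a projective geometric $P$-quotient. By (H2) this is a geometric $G$-quotient of $GY_\alpha\cong G\times^PY_\alpha$.
\end{proof}

\section{Modification I}\label{sec:I}

We put the action in standard form and describe the consequences for generic linearisations. We often use that a reductive group which acts trivially on the tangent space at a fixed point acts trivially near that point.

\subsection{Reaching standard form}

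\begin{proposition}\label{prop:sf}
Every projective $G$-variety $X$ has a smooth $G$-modification $X_0$ in standard form.
\end{proposition}

\begin{proof}
Let $X^\circ\subseteq X$ be a smooth dense invariant open set with constant orbit dimension. For $x\in X^\circ$, the group $\Stab_G(x)^\circ$ acts trivially on $\cN_x$. Indeed, an element of its Lie algebra $\fg_x$ extends to a local section of the kernel of $\fg\otimes\cO\to T_{X^\circ}$. Differentiating this relation shows that the element maps $T_xX$ into $\fg x$.

Hence, if $F$ is a component of the fixed locus in $X^\circ$ of a subtorus of $T$, then $G\times F\to X$ is dominant. There are finitely many such $F$. Flatten all the morphisms $G\times\overline F\to X$ by Lemma \ref{lem:flat}, and shrink $X^\circ$ so that it is not affected. Then take an equivariant resolution $X_0$ in which the complement of $X^\circ$ is a simple normal crossings divisor $D_1\cup\dots\cup D_m$ \cite[Chapter 3]{Kol07}. The $D_i$ are invariant because $G$ is connected.

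Let $H$ and $x\in X_0$ be as in Definition \ref{def:sf}, and let $F_0$ be the component of $X_0^H$ through $x$. It is smooth with tangent space $(T_xX_0)^H$. If $x\in D_i$, then $H$ acts trivially on the normal line to $D_i$, so $F_0\not\subseteq D_i$. Thus $F_0$ meets $X^\circ$ and is the strict transform of some $\overline F$. So $G\times F_0\to X_0$ is flat.

Its fibre over $x$ is $\{g:g^{-1}x\in F_0\}$, of dimension $\dim G+\dim F_0-\dim X_0$. This fibre contains $\Stab_G(x)Z_G(H)^\circ$, which has dimension $\dim(\fg_x+\fg^H)$. Therefore
\[
\dim X_0-\dim F_0\le\dim\fg/(\fg_x+\fg^H).
\]
The left side is the dimension of the part of $T_xX_0$ of non-zero $H$-weight. The right side is the dimension of the corresponding part of $\fg x$. So $H$ acts trivially on $\cN_x$.
\end{proof}

\begin{lemma}\label{lem:pull}
Let $X$ be in standard form, let $H$ and $x$ be as in Definition \ref{def:sf}, and let $\pi:X'\to X$ be a $G$-modification. Then $H$ fixes every $x'\in\pi^{-1}(x)$. It acts trivially on $\cN_{x'}$, and on $\cO(E)|_{x'}$ for every invariant divisor $E$. In particular $X'$ is in standard form for the $\pi^*D_i$.
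\end{lemma}

\begin{proof}
Choose local $H$-eigenfunctions which vanish at $x$ and whose differentials give a basis of $(\fg x)^*$. Let $\Sigma$ be their zero scheme, so that $T_x\Sigma\cong\cN_x$. After shrinking $\Sigma$, the morphism $G\times\Sigma\to X$ is smooth and $H$ acts trivially on $\Sigma$.

Put $\Sigma':=\Sigma\times_XX'$. Then $G\times\Sigma'\to X'$ is smooth. So $\Sigma'$ is reduced, and every dense invariant open subset of $X'$ meets it in a dense subset. Take the open set on which $\pi$ is an isomorphism and the invariant section of $\cO(E)$ is a generator. It follows that $H$ acts trivially on $\Sigma'$ and on $\cO(E)|_{\Sigma'}$. Finally, $T_{x'}\Sigma'$ surjects onto $\cN_{x'}$.
\end{proof}

\subsection{Consequences of genericity}

\begin{proposition}\label{prop:R}
In Situation \ref{sit}, let $X$ be in standard form and let $\cL$ be generic. Then every stratum satisfies \textup{(R)}. Moreover, for each connected component $Z$ of $Z_\beta$ there is a connected normal subgroup $K\subseteq L_\beta$ such that:
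\begin{itemize}
\item $L_\beta=A'K$ for a central torus $A'$ acting trivially on $Z$;
\item for all $z\in Z$, the group $\Stab_K(z)^\circ$ is reductive and acts trivially on $\cN_z$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $A$ be the torus of the face of $\beta$. For $z\in Z$, genericity and \eqref{eq:beta} give $\fd_z\subseteq\mathfrak a\subseteq\ft_z$. So $w_z(D_i)$ is determined by the weight of $A$ on $\cO(D_i)|_z$, which is constant on $Z$. Hence $\fd:=\fd_z$ does not depend on $z\in Z$.

Let $A'\subseteq A$ be the torus with cocharacter space $\fd$. Since $A'$ is central in $L_\beta$, the coroots of $L_\beta$ are orthogonal to $\fd$. So there is a connected normal subgroup $K$ such that $T\cap K$ has cocharacter space $\fd^\perp$, and $L_\beta=A'K$.

Let $H$ be a maximal torus of $\Stab_K(z)$. After translating $z$ by $K$ we have $H\subseteq T\cap K$. Then $H$ is orthogonal to $\fd_z$. It therefore acts trivially on the $\cO(D_i)|_z$, and hence on $\cN_z$.

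Suppose that $Kz$ is closed in $Z$. Then $\Stab_K(z)^\circ$ is reductive by Matsushima's criterion. It is generated by its maximal tori, so it acts trivially on $\cN_z$. The normal space $T_zZ/\mathfrak kz$ embeds in $\cN_z$, because $(\fg z)^\beta=\mathfrak kz$. Hence $\Stab_K(z)^\circ$ acts trivially near $z$ on a Luna slice \cite{Lun73}, and $\dim\Stab_K$ is constant on an invariant neighbourhood of $z$ in $Z$.

Every orbit closure in $Z$ contains a closed orbit, so these neighbourhoods cover $Z$. This gives (R). All orbits are then closed, so the previous paragraph applies to every $z\in Z$.
\end{proof}

\begin{proposition}\label{prop:rigid}
In Situation \ref{sit}, let $X$ be in standard form and let $\cL$ be generic. Let $\pi:X'\to X$ be a $G$-modification with invariant divisors $E_k$. Let $\cL'=\pi^*\cL+\sum c_kE_k$ be ample, with the $c_k$ sufficiently small. Then for each index $\beta'$ of $X'$ there is an index $\beta$ of $X$ such that $\pi(Y'_{\beta'})\subseteq Y_\beta$ and $\beta'$ lies in the face of $\beta$. Here faces are those defined by $X$.
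\end{proposition}

\begin{proof}
Take $\beta$ from Lemma \ref{lem:pert}, with $\eta$ so small that each $\varphi\in\Phi$ with $\varphi(\beta)\ne0$ has the same sign at $\beta'$. We must show that $\varphi(\beta)=0$ implies $\varphi(\beta')=0$.

Let $z'\in Z'_{\beta'}$ and $z=\pi(z')\in Y_\beta$. The point $z$ is fixed by $\beta'$. So the differences of the weights occurring in its coordinates vanish at $\beta'$, and hence at $\beta$. Thus $z\in Z_\beta$, and $\beta,\beta'\in\ft_z$.

Let $H$ be the torus with cocharacter space $\mathfrak h=\ft_z\cap\fd_z^\perp$. By Lemma \ref{lem:pull} it fixes $z'$ and has the same weight on $\cL'|_{z'}$ as on $\cL|_z$. By \eqref{eq:beta}, $\beta$ and $\beta'$ have the same projection to $\mathfrak h$. So $\beta'-\beta\in\fd_z$, and genericity gives the claim.
\end{proof}

\section{Modification II}\label{sec:II}

Let $\sigma$ be a face with groups $P=U\rtimes L$, $U^-$ and $A$. In this section $X$ is any projective $G$-variety, not necessarily the one used to define faces.

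\begin{proposition}\label{prop:sat}
For each $j\ge1$ there are a $G$-modification $\rho:\widetilde X\to X$ and a $P$-invariant $\sigma$-saturated open set $O\subseteq\widetilde X$ with
\[
\rho^{-1}W_j(X)\subseteq O\subseteq W_j(\widetilde X).
\]
\end{proposition}

We may assume $W_j(X)\ne\emptyset$. We construct such a pair first equivariantly for $UA$, then for $P$, and then for $G$.

\subsection{The group \texorpdfstring{$UA$}{UA}}

Let $x\in W_j(X)$. After translating $x$ by $U$, a maximal torus of $\Stab_{UA}(x)$ lies in $A$. The Lie algebra of this stabiliser is then the sum of its intersections with $\fu$ and $\mathrm{Lie}\,A$. Hence $\fu x\cap T_x(Ax)=0$.

Take an $A$-invariant affine neighbourhood of $x$ in which $Ax$ is closed. The ideal of $Ax$ is generated by $A$-eigenfunctions, so we can choose $j$ of them, $f_1,\dots,f_j$, whose differentials are independent on $\fu x$. Let $\Sigma^\circ$ be their zero scheme inside the $A$-invariant open set where this independence holds. Then $U\times\Sigma^\circ\to X$ is smooth of relative dimension $\dim U-j$. Indeed, its source is cut out in an open subset of $U\times X$ by the equations $f_i(u^{-1}y)=0$.

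The images of finitely many such morphisms cover $W_j(X)$. Let $\Sigma\subseteq X$ be the union of the closures of the corresponding $\Sigma^\circ$. The morphism $U\times\Sigma\to X$ is $UA$-equivariant. Lemma \ref{lem:flat} gives a $UA$-invariant ideal $\cI$ such that
\[
U\times\Sigma_1\to X_1:=\Bl_{\cI}X
\]
is flat, where $\Sigma_1$ is the strict transform of $\Sigma$. Its image $O_1:=U\Sigma_1$ is open. It contains the preimage of $W_j(X)$, because the $U\times\Sigma^\circ$ were already flat over $X$.

For $y\in O_1$, the fibre $\{u:u^{-1}y\in\Sigma_1\}$ has dimension $\dim U-j$ and is a union of cosets of $\Stab_U(y)$. So $O_1\subseteq W_j(X_1)$. For $\lambda\in\sigma$, $u\in U$ and $s\in\Sigma_1$ we have $p_\lambda(us)=p_\lambda(s)\in\Sigma_1$. This gives (S1), and it shows that $O_1^\lambda=\Sigma_1^\lambda$ is closed.

\subsection{The group \texorpdfstring{$P$}{P}}

The ideal $\cJ:=\sum_{l\in L}l\cI$ is $P$-invariant, since $UA$ is normal in $P$. Put $X_2:=\Bl_{\cJ}X$. Lemma \ref{lem:flat}(i) gives a $UA$-invariant open set $X_2^\circ$ with $LX_2^\circ=X_2$, and a $UA$-equivariant morphism $f:X_2^\circ\to X_1$. Put
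\[
O^\circ:=f^{-1}(O_1),\qquad O_2:=L\,O^\circ .
\]
The sets $W_j$ are $L$-invariant. So $O_2$ contains the preimage of $W_j(X)$ and lies in $W_j(X_2)$.

Let $x\in O_2$ and $z=p_\lambda(x)$. Since $L$ is connected, a general $l\in L$ satisfies both $lx\in O^\circ$ and $lz\in X_2^\circ$. Then $f(lz)=p_\lambda(f(lx))\in O_1$, so $z\in O_2$. This is (S1).

The set $(O^\circ)^\lambda$ is closed in $X_2^\circ$. It is dense in $O_2^\lambda=L(O^\circ)^\lambda$, again because $L$ is connected. So the closure of $O_2^\lambda$ meets $X_2^\circ$ inside $O^\circ$. This closure is $L$-invariant, so it lies in $O_2$. This is (S2).

\subsection{The group \texorpdfstring{$G$}{G}}

\begin{proof}[Proof of Proposition \ref{prop:sat}]
Apply Lemma \ref{lem:flat} to the action morphism $G\times X_2\to X$, with $G$ acting on the first factor. We obtain a $G$-modification $\rho:\widetilde X\to X$. The strict transform is $G\times X_3$, where $X_3\subseteq X_2\times\widetilde X$ is the closure of the graph of $X_2\dashrightarrow\widetilde X$. Let $h:X_3\to\widetilde X$ be the projection. The preimage $O_3\subseteq X_3$ of $O_2$ is saturated and lies in $W_j(X_3)$. Put
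\[
O:=\widetilde X\setminus h(X_3\setminus O_3)=\{x:h^{-1}(x)\subseteq O_3\}.
\]
This is a $P$-invariant open set containing $\rho^{-1}W_j(X)$. For $x\in O$, the connected unipotent group $\Stab_U(x)$ has a fixed point on the projective fibre $h^{-1}(x)\subseteq W_j(X_3)$. Hence $O\subseteq W_j(\widetilde X)$.

It remains to show that $O$ is saturated. The flat morphism $U^-\times P\times X_3\to\widetilde X$ factors through the faithfully flat morphism $(u,p,y)\mapsto(u,py)$. So
\[
q:U^-\times X_3\to\widetilde X,\qquad (u,y)\mapsto u\,h(y)
\]
is flat. After a substitution $t\mapsto t^m$, an arc in $\widetilde X$ therefore lifts along $q$ through any given point over its origin. We may assume that $\lambda\in\sigma$ is integral.

(S1) Let $x\in O$ and $e\in h^{-1}(p_\lambda(x))$. Lift the arc $\lambda(t)x$ through $(1,e)$, so that
\[
u(t)\,h(y(t))=\lambda(t^m)x,\qquad u(0)=1,\quad y(0)=e .
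\]
Put $y'(t):=\lambda(t^{-m})y(t)$. Then $h(y'(t))=\lambda(t^{-m})u(t)^{-1}\lambda(t^m)\,x$, which tends to $x$ because $u(t)$ is an arc in $U^-$. So $y'(0)\in O_3$, and Lemma \ref{lem:arc} gives $e\in O_3$. Thus $p_\lambda(x)\in O$.

(S2) Let $z(t)$ be an arc in $\widetilde X^\lambda$ whose generic point lies in $O$, and let $e\in h^{-1}(z(0))$. After a substitution, lift it through $(1,e)$, so that $u(t)h(y(t))=z(t)$. Let
\[
y'(t):=\lim_{s\to\infty}\lambda(s)y(t),
\]
a $\Bbbk((t))$-point of $X_3^\lambda$. Since $\lambda(s)u(t)^{-1}\lambda(s)^{-1}$ tends to $1$, we have $h(y'(t))=z(t)$. So $y'(t)$ is a $\Bbbk((t))$-point of the closed set $O_3^\lambda$, and $y'(0)\in O_3$. For large $n$, the arc $\lambda(t^{-n})y(t)$ tends to $y'(0)$, as both are governed by the highest weight component of $y(t)$. Lemma \ref{lem:arc} gives $e\in O_3$. Thus $z(0)\in O$, and $O^\lambda$ is closed.
\end{proof}

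\section{Modification III}\label{sec:III}

We complete an open set without shrinking unipotent stabilisers on the boundary. The construction is a relative and filtered variant of the algebraic cut of Edidin and Graham \cite{EG98}. In this section $G$ may be any connected linear algebraic group.

\subsection{Completion over one stratum}

Let $X$ be a quasi-projective $G$-variety with an ample linearisation, and let $S\subseteq X$ be a closed invariant subset. Suppose given a $G$-morphism $S\to G/P$ and a normal unipotent subgroup $U\subseteq P$. For $x\in S$ over $gP$ put
\[
U(x):=\Stab_G(x)\cap gUg^{-1}.
\]
Call an equivariant coherent $\cO_S$-module \emph{inert} if $U(x)$ acts trivially on its fibre at $x$, for every $x\in S$. Sums, tensor products and quotients of inert modules are inert.

Every equivariant coherent $\cO_S$-module has a finite invariant filtration with inert quotients. To see this, write it as a quotient of $V\otimes\mathcal A$, with $V$ a finite-dimensional $G$-module and $\mathcal A$ a linearised line bundle. The $P$-stable flag $V\supseteq\fu V\supseteq\fu^2V\supseteq\cdots$ defines an invariant filtration of the trivial bundle on $G/P$. Pull it back to $S$, tensor with $\mathcal A$, and take images.

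\begin{lemma}\label{lem:cut}
Let $\rho:\widetilde X\to X$ be a surjective projective $G$-morphism of varieties, with a linearised relatively ample bundle. Let $B\subsetneq\widetilde X$ be a closed invariant subset of $\rho^{-1}(S)$. Then there is a morphism $\widehat X\to X$ of the same kind, such that $\widehat X$ contains $\widetilde X\setminus B$ as an invariant open set over $X$, and every other point of $\widehat X$ lies over some $x\in S$ and is fixed by $U(x)$.
\end{lemma}

\begin{proof}
Write $\widetilde X=\Proj_X\cR$, where $\cR$ is an equivariant graded domain with $\cR_0=\cO_X$. After passing to a Veronese subalgebra, $\cR$ is generated by $\cE:=\cR_1$, and the subsheaf $\mathcal W\subseteq\cE$ of sections vanishing on $B$ has zero set $B$. Let $\cI$ be the ideal of $S$, so that $\cI\cE\subseteq\mathcal W$. Allowing repetitions, choose integers $0<c<m$ and invariant chains with inert successive quotients
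\begin{gather*}
\cE=\cE^{(0)}\supseteq\dots\supseteq\cE^{(c+1)}=\mathcal W\supseteq\dots\supseteq\cE^{(m)}=\cI\cE,\\
\cI=\cI^{(m)}\supseteq\dots\supseteq\cI^{(2m)}=\cI^2 .
\end{gather*}
Give $\cE^{(p)}$ and $\cI^{(p)}$ the weight $p$. Let $F^q\cR$ be the ideal generated by the products of these sheaves of total weight at least $q$, with $F^q\cR=\cR$ for $q\le0$. Define
\[
\widehat\cR:=\bigoplus_{n\ge0}F^{cn}\cR_n,\qquad
\mathcal K:=\bigoplus_{n\ge0}F^{cn+1}\cR_n,\qquad
\widehat X:=\Proj_X\widehat\cR .
\]
The Rees algebra $\bigoplus_{q\in\mathbb Z,\,n\ge0}F^q\cR_n$ is finitely generated, and $\widehat\cR$ is its degree zero part for the grading $q-cn$. So $\widehat\cR$ is a finitely generated equivariant domain with $\widehat\cR_0=\cO_X$. Thus $\widehat X\to X$ is of the required kind.

Let $f$ be a local section of $\mathcal K$ of degree $n>0$. For $r\in\cR_{an}$ and $b\ge cna$ we have $rf^b\in\widehat\cR$. Hence $\widehat\cR_{(f)}=\cR_{(f)}$. So $\widehat X\setminus\mathbb V(\mathcal K)$ is identified with the complement in $\widetilde X$ of the common zero set of all such $f$. This zero set is contained in $B$, because $\mathcal W\subseteq F^{c+1}\cR_1$. It contains $B$, because a product of degree at most $n$ and weight greater than $cn$ has a factor in $\mathcal W$ or in $\cI$. Therefore $\widehat X\setminus\mathbb V(\mathcal K)=\widetilde X\setminus B$.

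The boundary is $\Proj(\widehat\cR/\mathcal K)$, and the graded pieces of $\widehat\cR/\mathcal K$ have the form $F^q\cR_n/F^{q+1}\cR_n$. Such a sheaf is killed by $\cI$, and is spanned by products of degree $n$ and weight exactly $q$. The factors $\cE^{(m)}=\cI^{(m)}\cE^{(0)}$ and $\cI^{(2m)}=\cI^{(m)}\cI^{(m)}$ are not needed. For the other factors, multiplication passes to the successive quotients of the two chains. So each graded piece is a quotient of a finite sum of tensor products of inert modules, and is inert. Hence the boundary lies over $S$, and $U(x)$ acts trivially on its fibre over $x$.
\end{proof}

Taking $X$ to be a point and $G=P=U$ gives a statement of independent interest.

\begin{corollary}
A quasi-projective variety with a linear action of a unipotent group has an equivariant projective completion whose boundary is fixed pointwise.
\end{corollary}

\subsection{Completion over all higher strata}

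\begin{proposition}\label{prop:compl}
Let $X=S_1\sqcup\dots\sqcup S_n$ be a partition of a projective $G$-variety into invariant subsets, with each $X_{\le l}:=S_1\cup\dots\cup S_l$ open. Suppose that $S_l\cong G\times^{P_l}Y_l$, and let $U_l\subseteq P_l$ be normal and unipotent. Let $\rho:\widetilde X\to X$ be a $G$-modification, and let $\Omega\ne\emptyset$ be an invariant open set with
\[
\rho^{-1}(X_{\le i-1})\subseteq\Omega\subseteq\rho^{-1}(X_{\le i})
\]
for some $i$. Then there is a $G$-modification $\widehat X\to X$ which contains $\Omega$ as an open set over $X$, such that $\Stab_{U_l}(y)=\Stab_{U_l}(x)$ whenever $y\in\widehat X\setminus\Omega$ lies over $x\in Y_l$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:cut} over $X_{\le i}$, with $S=S_i$ and $B=\rho^{-1}(X_{\le i})\setminus\Omega$. Embed the result equivariantly in some $\PP(V)\times X_{\le i}$, and take its closure in $\PP(V)\times X_{\le i+1}$. Apply the lemma again, with $S=S_{i+1}$ and with $B$ the whole preimage of $S_{i+1}$. This changes nothing over $X_{\le i}$. Continue in this way up to $S_n$. For $x\in Y_l$ we have $U(x)=\Stab_{U_l}(x)$, which gives the assertion.
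\end{proof}

\appendix
\section{The condition cannot hold for all cocharacters}\label{app}

One might hope for a single modification on which unipotent stabiliser dimensions are preserved by all limits, independently of any linearisation. This fails for a very small graded group.

Let $G=(\Ga\rtimes\Gm)^2$ act on $\mathbb A^2\subseteq\PP^1\times\PP^1$ by affine maps in each coordinate. Let $C_1$ and $C_2$ be the closures of the lines $y=x$ and $y=2x$, viewed as points of the space $\PP^3$ of curves of bidegree $(1,1)$. Let $X$ be the closure of the orbit of
\[
x_0:=\big((1,1),C_1,C_2\big)\in(\PP^1\times\PP^1)\times\PP^3\times\PP^3 .
\]

\begin{proposition}
There is no $G$-modification $X'\to X$ such that
\[
\dim\Stab_{U_\lambda}(x')=\dim\Stab_{U_\lambda}(p_\lambda(x'))\qquad\text{for all }\lambda\in\ft,\ x'\in X'.
\]
\end{proposition}

\begin{proof}
Suppose that $X'$ exists. It contains the open orbit $Gx_0$. Let $U_1,U_2$ be the two translation subgroups. Let $W^1,W^2,W^{12}\subseteq X'$ be the open sets where $U_1$, $U_2$, $U_1U_2$ respectively have trivial stabilisers. For $q=(q_1,q_2)\in\Bbbk^2$ and integers $m,n$, let $g_{q,m,n}(t)\in G$ be the map
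\[
(x,y)\mapsto\big(t^{-m}(x-q_1),\,t^{-n}(y-q_2)\big),
\]
and put $b(q;m,n):=\lim_{t\to0}g_{q,m,n}(t)x_0\in X'$. The hypothesis and Lemma \ref{lem:arc}, for $\lambda=(m-m',n-n')$, give two rules.
\begin{itemize}
\item[(1)] If $b(q;m,n)\in W^{12}$, then $b(q;m',n')\in W^{12}$ for $m'<m$ and $n'<n$.
\item[(2)] If $b(q;m,n)\in W^{2}$, then $b(q;m',n')\in W^{2}$ for $m'\ge m$ and $n'<n$.
\end{itemize}
Call $q$ \emph{marked} if $b(q;m,n)\in W^{12}$ for all $m,n$. The point $(1,1)$ is marked, as one sees from the first factor of $X$.

Let $q$ be marked, and let $q'\in C_i\cap\mathbb A^2$ have the same second coordinate. Then $b(q';0,n)$ is a translate of $b(q;0,n)$, so it lies in $W^2$ for all $n$. By (2), $b(q';m,n)\in W^2$ for all $m\ge0$ and all $n$. If $n>m$, then $g_{q',m,n}(t)C_i$ tends to $\{x=0\}\cup\{y=\infty\}$, whose stabiliser in $U_1U_2$ is $U_2$. Hence $b(q';m,n)\in W^{12}$ for $n>m\ge0$, and $q'$ is marked by (1).

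The same argument applies with the coordinates exchanged. So the points $(1,1)$, $(1,2)$, $(2,2)$, $(2,4)$, $\dots$ are all marked.

On the other hand, the rational map $\psi(c,t):=g_{(c,c),1,1}(t)x_0$ from $\mathbb A^2$ to $X'$ is defined outside a finite set. The point $\psi(c+tu,t)$ is the translate of $\psi(c,t)$ by $(-u,-u)$. So for all but finitely many $c$, the point $b((c,c);1,1)=\psi(c,0)$ is fixed by the diagonal subgroup of $U_1U_2$. Only finitely many points $(c,c)$ can therefore be marked, which is a contradiction.
\end{proof}

\end{document}
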